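\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\OH}{\mathcal{H}}
\newcommand{\jj}{\mathsf{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\kappa}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Localization and Resolution for Topological Derivative Imaging in Elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ammari, Bretin, Garnier, Jing, Kang and Wahab introduced a weighted topological derivative functional for locating a small elastic inclusion. Their main result is that it peaks at the inclusion, with a width comparable to the wavelength. We give a short proof. To leading order, the image is an average of cosines, all equal to one at the inclusion, and the weights are squares of scattering amplitudes. This formula yields a unique global maximum and a two-sided bound on the peak. Factoring it gives the known expressions in terms of the Green function. Density and elasticity contrasts are treated together, for any shape of inclusion and any number of incident directions. The small volume expansion is proved as well.
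\end{abstract}

\section{Introduction}

We study the problem of locating a small inclusion in a homogeneous isotropic elastic body from time-harmonic displacements measured on its boundary. The topological derivative (TD) method inserts an infinitesimal trial inclusion at a search point and records the rate at which the data misfit decreases. The question is whether this rate is largest at the true location, and how wide the peak is.

The scalar case was analyzed in \cite{AGJK}. For elasticity, Ammari, Bretin, Garnier, Jing, Kang and Wahab \cite{ABG} separated the pressure and shear parts of the TD and introduced a weighted functional $\I_{\rm W}$. Their main result \cite[Section 4.2, Propositions 4.1--4.4]{ABG} expresses $\I_{\rm W}$, averaged over many plane waves, as a quadratic form in the imaginary part of a Green function. From this they conclude that it peaks at the inclusion with diffraction-limited resolution. The derivation uses a small volume expansion \cite{ACI,AK}, the Helmholtz--Kirchhoff identities of \cite{ABGW}, and separate tensor computations for each contrast and each mode. For an elasticity contrast, the location of the maximum is supported by explicit formulas for disks and spheres and by plots. Abbas, Khan, Sajid, Wahab and Ye \cite{AKSWY} carried this program over to far-field data. Recently, Fei and Garnier \cite{FG} computed explicit point spread functions of the related Kirchhoff migration functionals for an elliptic inclusion in the plane.

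Our aim is a simpler proof of the result of \cite{ABG}. The idea is to leave the angular integrals unevaluated. The TD is the inner product of the measured wave with the wave scattered by the trial inclusion. Far away, these two waves differ only by a positive factor and a phase. Hence the image at $z_a+h$, where $z_a$ is the true location, is a positive multiple of
\[
\iint (\text{scattering amplitude from $\theta$ to $\theta'$})^2\,\cos\big(\K(\theta-\theta')\cdot h\big).
\]
Localization is then the inequality $\cos\le1$, and the width of the peak is of order $1/\K$. The formulas of \cite{ABG} follow by separating $\theta$ from $\theta'$. No Helmholtz--Kirchhoff identity or index computation is needed, and localization requires no distinction between the two contrasts. The argument also covers arbitrary shapes, a single incident direction and nonspherical measurement surfaces. It shows, too, that the unweighted TD peaks at $z_a$, which \cite{ABG} regarded as doubtful. We do not revisit the noise analysis of \cite[Sections 5 and 6]{ABG}.

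Several ingredients have precedents. Positivity of the TD was derived from factorizations of scattering operators by Bellis, Bonnet and Cakoni \cite{BBC} and by Bonnet and Cakoni \cite{BC}. Hu, Li, Liu and Sun \cite{HLLS} locate small rigid elastic bodies by testing one far-field pattern against phase-shifted patterns. Writing an image as a Fourier integral over the vectors $\K(\theta-\theta')$ is familiar from diffraction tomography \cite{Dev}. Our proof of the small volume expansion uses the standard method of rescaling a volume integral equation; see \cite{BP,BCo}. We use no result of \cite{ABG}. We take for granted only classical facts: Korn's inequality, interior regularity, the jump relation of the double layer potential, and the expansions of Bessel functions.

Section~\ref{sec:form} sets up the problem and proves the small volume expansion. Section~\ref{sec:TD} derives the cosine formula. Section~\ref{sec:W} contains the main theorem and the explicit formulas, and Section~\ref{sec:concl} concludes.

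\section{Mathematical formulation}\label{sec:form}

\subsection{Preliminaries and notation}

Let $\Omega$ and $B$ be bounded Lipschitz domains in $\R^d$, $d=2,3$. The inclusion is $D=z_a+\delta B$, with $z_a\in\Omega$ fixed and $\delta$ small. The background ($i=0$) and the inclusion ($i=1$) have densities $\rho_i>0$ and elasticity tensors $\CC_iE=\lambda_i(\tr E)I+2\mu_iE$, where
\[
\mu_i>0,\qquad d\lambda_i+2\mu_i>0,\qquad(\lambda_1-\lambda_0)(\mu_1-\mu_0)\ge0 .
\]
Thus, on symmetric matrices, $\CC_i$ is positive definite and $[\CC]:=\CC_1-\CC_0$ is positive or negative semidefinite.

The products $\cdot$ and $:$ are bilinear. We write $\eps(v)$ for the symmetric gradient and $\jj v=(v,\eps(v))$. On pairs consisting of a vector and a symmetric matrix we set
\[
(v,E)\cdot(v',E')=v\cdot v'+E:E',\qquad Q(v,E)=\big(\omega^2(\rho_0-\rho_1)v,\ [\CC]E\big).
\]
Let
\[
a_0(v,\phi)=\int_\Omega\CC_0\eps(v):\eps(\phi)-\rho_0\omega^2\,v\cdot\phi .
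\]
We assume that $\rho_0\omega^2$ is not a Neumann eigenvalue of the background. The same traction on $\partial\Omega$ produces a displacement $U$ without the inclusion and a displacement $u$ with it. In weak form, the transmission problem for $u$ is
\begin{equation}\label{weak}
a_0(u-U,\phi)=-\int_DQ\,\jj u\cdot\jj\phi\qquad\text{for all }\phi\in H^1(\Omega)^d .
\end{equation}
The problem is to find $z_a$ from the values of $u$ on $\partial\Omega$.

The indices $\alpha,\beta\in\{P,S\}$ label the two modes. Put
\[
c_P^2=\frac{\lambda_0+2\mu_0}{\rho_0},\qquad c_S^2=\frac{\mu_0}{\rho_0},\qquad
\K_\alpha=\frac{\omega}{c_\alpha},\qquad s_\alpha=\frac{(\K_\alpha/\pi)^{d-2}}{4\rho_0c_\alpha^2}.
\]
For $\theta$ in the unit sphere $\Sph$, let $\Pi_P(\theta)=\theta\otimes\theta$ and $\Pi_S(\theta)=I-\theta\otimes\theta$. The plane waves of mode $\alpha$ are $q\,e^{i\K_\alpha\theta\cdot x}$, with $q$ a real unit vector in the range of $\Pi_\alpha(\theta)$. A sum $\sum_q$ runs over an orthonormal basis of that range, so that $\sum_qq\otimes q=\Pi_\alpha(\theta)$. We write $d\theta$ for the uniform probability measure on $\Sph$, and $\hat x=x/|x|$.

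Let $G_\alpha(x)=-\frac i4H_0^{(1)}(\K_\alpha|x|)$ if $d=2$, and $G_\alpha(x)=-e^{i\K_\alpha|x|}/(4\pi|x|)$ if $d=3$. The outgoing fundamental solution of the background is $\Gamma=\Gamma_P+\Gamma_S$, where
\[
\Gamma_P=-\frac{\nabla^2G_P}{\rho_0\omega^2},\qquad
\Gamma_S=\frac{\K_S^2G_SI+\nabla^2G_S}{\rho_0\omega^2}.
\]
We need two classical formulas. First, the large-argument expansion of $G_\beta$ gives, for bounded $z$,
\begin{equation}\label{far}
\begin{gathered}
\Gamma_\beta(x-z)=\gamma_\beta(x)\Big[e^{-i\K_\beta\hat x\cdot z}\,\Pi_\beta(\hat x)+O(|x|^{-1})\Big],\\
|\gamma_\beta(x)|^2=\frac{s_\beta}{\rho_0c_\beta\omega}\,\frac{|x|^{1-d}}{|\Sph|},
\end{gathered}
\end{equation}
and the expansion may be differentiated in $z$. Here $-\rho_0c_\beta^2\gamma_\beta$ equals $e^{i(\K_\beta|x|+\pi/4)}/\sqrt{8\pi\K_\beta|x|}$ if $d=2$, and $e^{i\K_\beta|x|}/(4\pi|x|)$ if $d=3$. Second, the function $\varphi_\alpha(h)=\int e^{i\K_\alpha\theta\cdot h}d\theta$ equals $J_0(\K_\alpha|h|)$ if $d=2$, and $\sin(\K_\alpha|h|)/(\K_\alpha|h|)$ if $d=3$. Hence
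\begin{equation}\label{imag}
\Ima G_\alpha=-\rho_0c_\alpha^2s_\alpha\varphi_\alpha,\qquad
\Ima\Gamma_\alpha(h)=-s_\alpha\int e^{i\K_\alpha\theta\cdot h}\,\Pi_\alpha(\theta)\,d\theta .
\end{equation}

Finally, $\Kcal$ denotes the boundary operator for which the double layer potential of $\Gamma$ with density $\psi$ has exterior trace $(-\frac12+\Kcal)\psi$ on $\partial\Omega$; see \cite{AK,DKV}.

\subsection{Small volume asymptotics}

Let $\CC_B$ equal $\CC_1$ in $B$ and $\CC_0$ elsewhere. Let $E\in L^2(B)$ be a symmetric matrix field. By Korn's inequality and the Lax--Milgram lemma, there is a unique $W\in\dot H^1(\R^d)^d$, modulo constants, such that
\begin{equation}\label{cell}
\int_{\R^d}\CC_B\eps(W):\eps(\phi)=-\int_B[\CC]E:\eps(\phi)\qquad\text{for all }\phi\in\dot H^1(\R^d)^d .
\end{equation}
Put $e=E+\eps(W)$. For constant $E$, the elastic moment tensor is defined by $\MM E=\int_B[\CC]e$. This is the weak form of the usual definition \cite{AK}. We let $\MM$ act on any matrix through its symmetric part.

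For real constant $E,E'$, testing \eqref{cell} with $W$ and $W'$ gives
\begin{align*}
\MM E:E'&=\int_B[\CC]e:e'+\int_{\R^d}\CC_0\eps(W):\eps(W')\\
&=|B|\,[\CC]E:E'-\int_{\R^d}\CC_B\eps(W):\eps(W').
\end{align*}
So $\MM$ is real and symmetric, and
\begin{equation}\label{nondeg}
\MM E:E=0\quad\Longrightarrow\quad[\CC]E:E=0 .
\end{equation}
Indeed, if $[\CC]\ge0$, the first line forces $\eps(W)=0$, and the second line then gives the claim. If $[\CC]\le0$, both terms in the second line are nonpositive.

Set $A(v,E)=\big(\omega^2(\rho_0-\rho_1)|B|\,v,\ \MM E\big)$. Define the vector $F(x;z)$ by
\begin{equation}\label{F}
F(x;z)\cdot p=A\,\jj U(z)\cdot\jj_z\big(\Gamma(x-z)p\big),\qquad p\in\R^d .
\end{equation}

\begin{prop}\label{prop:small}
For small $\delta$, problem \eqref{weak} has a unique solution. For every field $V$ of class $C^2$ in a fixed neighborhood of $z_a$,
\begin{equation}\label{small}
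\int_DQ\,\jj u\cdot\jj V=\delta^dA\,\jj U(z_a)\cdot\jj V(z_a)+O\big(\delta^{d+1}\|V\|_{C^2}\big).
\end{equation}
Consequently, uniformly on $\partial\Omega$,
\begin{equation}\label{data}
f:=(\tfrac12-\Kcal)[u-U]=\delta^dF(\,\cdot\,;z_a)+O(\delta^{d+1}).
\end{equation}
The constants depend on $U$ only through its $C^2$ norm near $z_a$.
\end{prop}

\begin{proof}
Let $N(x,y)$ be the Neumann function of $a_0$. Then $N(x,y)+\Gamma(x-y)$ is smooth in $\Omega\times\Omega$, and \eqref{weak} is equivalent to
\begin{equation}\label{LS}
u(x)=U(x)-\int_DQ\,\jj u(y)\cdot\jj_yN(x,y)\,dy .
\end{equation}
Apply $\jj$ and put $Y(y)=(\jj u)(z_a+\delta y)$. We obtain the equivalent equation
\[
(I+T_\delta Q)Y=(\jj U)(z_a+\delta\,\cdot)\quad\text{in }L^2(B),
\]
where $T_\delta$ has the distributional kernel $\delta^d(\jj_x\jj_yN)(z_a+\delta y,z_a+\delta y')$.

Let $\Gamma^0$ be the static (Kelvin) fundamental solution. The series for $G_P$ and $G_S$ show that $\Gamma$, $\nabla\Gamma$ and $\nabla^2(\Gamma-\Gamma^0)$ are functions of size $O(|x|^{1-d})$ near $0$. Replace $N$ by $-\Gamma^0$ in the strain--strain block of $T_\delta$, and discard the other three blocks. This changes the kernel by $O(\delta|y-y'|^{1-d})$, and hence the operator by $O(\delta)$ in norm. By homogeneity, the resulting operator $T_0$ does not depend on $\delta$. It is given by $T_0(v,\Phi)=(0,\eps(g))$, where
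\[
\int_{\R^d}\CC_0\eps(g):\eps(\phi)=\int_B\Phi:\eps(\phi)\qquad\text{for all }\phi\in\dot H^1(\R^d)^d .
\]
The equation $(I+T_0Q)(v,e)=(v_0,E)$ says precisely that $v=v_0$ and $e=E+\eps(W)$, with $W$ solving \eqref{cell}. So $I+T_0Q$ is invertible. For small $\delta$, so is $I+T_\delta Q$, and
\[
Y=(I+T_0Q)^{-1}\jj U(z_a)+O(\delta)\quad\text{in }L^2(B).
\]
Thus $\int_BQY=A\,\jj U(z_a)+O(\delta)$. Since $\jj V=\jj V(z_a)+O(\delta\|V\|_{C^2})$ on $D$, this proves \eqref{small}.

Now take $\phi=V=\Gamma(x-\cdot)p$ in \eqref{weak}, with $x\notin\overline\Omega$. Integration by parts shows that the left side is the $p$-component of the double layer potential of $u-U$ at $x$. Letting $x$ tend to $\partial\Omega$ gives $f(x)\cdot p=\int_DQ\,\jj u\cdot\jj V$. Now \eqref{data} follows from \eqref{small}.
\end{proof}

Inserting \eqref{small} into \eqref{LS} also gives the expansion of $u-U$ itself in terms of $N$, as in \cite[Theorem 2.2]{ABG}. We only need \eqref{data}.

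\section{Imaging with the topological derivative}\label{sec:TD}

\subsection{The derivative of the filtered misfit}

Place a trial inclusion $z+\delta'B'$ at a search point $z$. Denote its displacement by $u_z$, and mark its other data with primes. The filtered misfit is
\[
\mathcal E=\tfrac12\big\|(\tfrac12-\Kcal)[u_z-u]\big\|^2_{L^2(\partial\Omega)} .
\]
By \eqref{data}, the function inside the norm is $(\delta')^dF'(\,\cdot\,;z)-f+O((\delta')^{d+1})$. Therefore
\begin{equation}\label{TD}
\I_{\rm TD}[U](z):=-\frac{\partial\mathcal E}{\partial(\delta')^d}\Big|_{\delta'=0}
=\Rea\int_{\partial\Omega}F'(x;z)\cdot\overline{f(x)}\,d\sigma
=\Rea\,A'\jj U(z)\cdot\jj w(z),
\end{equation}
where $w(z)=\int_{\partial\Omega}\Gamma(z-x)\overline{f(x)}\,d\sigma(x)$ is the backpropagated field.

The pressure and shear parts of a background solution are given by $\OH^P=-\K_P^{-2}\nabla\nabla\cdot{}$ and $\OH^S=I-\OH^P$. In particular, $\OH^\beta\Gamma=\Gamma_\beta$. Define $F_\beta$ and $F'_\beta$ by using $\Gamma_\beta$ in \eqref{F}. Then $\I_{\rm TD}=\I_P+\I_S$, with
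\[
\I_\beta[U](z):=\Rea\,A'\jj U(z)\cdot\jj\OH^\beta w(z)=\Rea\int_{\partial\Omega}F'_\beta(x;z)\cdot\overline{f(x)}\,d\sigma .
\]

From now on we assume that the trial inclusion is \emph{matched}:
\begin{equation}\label{matched}
A'=\tau A\quad\text{for some }\tau>0 .
\end{equation}
This includes both situations considered in \cite{ABG}. In Case I, the two inclusions have only density contrasts, of the same sign, and their shapes are arbitrary. In Case II, they have only elasticity contrasts, and $\MM'=\MM$.

\subsection{The cosine formula}

Fix a mode $\alpha$ and directions $\theta_1,\dots,\theta_n\in\Sph$. Let $\nu$ be the uniform probability measure on these directions. For any of our functionals $\I$, write
\[
\langle\I\rangle_\alpha(z)=\frac1n\sum_{k=1}^n\sum_q\I\big[q\,e^{i\K_\alpha\theta_k\cdot x}\big](z).
\]
The points $z$ and $z_a$ lie in a fixed ball $\{|x|\le L\}$, and $\Omega$ contains $\{|x|<R\}$ with $R$ large. The boundary enters only through the measure $m$ on $\Sph$ defined by
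\[
\int\psi\,dm=\frac1{|\Sph|}\int_{\partial\Omega}\psi(\hat x)\,|x|^{1-d}\,d\sigma(x).
\]
Its total mass $|m|$ is unchanged when $\Omega$ is dilated. For a ball centered at $0$ we have $dm=d\theta$. In general $dm\ge d\theta$, by the area formula, because $x\mapsto\hat x$ maps $\partial\Omega$ onto $\Sph$ with Jacobian at most $|x|^{1-d}$.

The amplitude for scattering a wave $(\theta,q)$ of mode $\alpha$ into a wave $(\theta',q')$ of mode $\beta$ is the real number
\begin{equation}\label{amp}
t(\theta,q;\theta',q')=\omega^2(\rho_0-\rho_1)|B|\,q\cdot q'+\K_\alpha\K_\beta\,\MM(\theta\otimes q):(\theta'\otimes q').
\end{equation}
The sum $\Lambda_{\alpha\beta}(\theta,\theta')=\sum_{q,q'}t^2$ depends on the bases only through $\Pi_\alpha(\theta)$ and $\Pi_\beta(\theta')$. It is a nonnegative polynomial in $\theta,\theta'$. Put
\begin{equation}\label{Psi}
\Psi_{\alpha\beta}(h)=\iint\Lambda_{\alpha\beta}(\theta,\theta')\cos\big((\K_\alpha\theta-\K_\beta\theta')\cdot h\big)\,d\nu(\theta)\,dm(\theta').
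\end{equation}

\begin{lem}\label{lem:cos}
Uniformly in $|z|\le L$ and in the choice of directions,
\[
\langle\I_\beta\rangle_\alpha(z)=\frac{\tau\delta^ds_\beta}{\rho_0c_\beta\omega}\Big[\Psi_{\alpha\beta}(z-z_a)+O(|m|/R)+O_\Omega(\delta)\Big].
\]
Only the last error constant depends on $\Omega$.
\end{lem}

\begin{proof}
Take $U=q\,e^{i\K_\alpha\theta\cdot x}$. Inserting \eqref{far} into \eqref{F} gives, for $x\in\partial\Omega$,
\[
F_\beta(x;z)=\gamma_\beta(x)\Big[e^{i(\K_\alpha\theta-\K_\beta\hat x)\cdot z}\sum_{q'}t(\theta,q;\hat x,q')\,q'+O(1/R)\Big].
\]
The vectors $q'$ of the two modes together form an orthonormal basis of $\R^d$. Also, $|\gamma_P|/|\gamma_S|$ is constant. Since $F=F_P+F_S$, we get
\[
F_\beta(x;z)\cdot\overline{F(x;z_a)}=|\gamma_\beta(x)|^2\Big[e^{i(\K_\alpha\theta-\K_\beta\hat x)\cdot(z-z_a)}\sum_{q'}t(\theta,q;\hat x,q')^2+O(1/R)\Big].
\]
Take real parts, integrate over $\partial\Omega$, sum over $q$ and average over $\theta$. The result follows from $F'_\beta=\tau F_\beta$, the expansion \eqref{data}, and the value of $|\gamma_\beta|^2$ in \eqref{far}.
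\end{proof}

\section{The weighted imaging functional}\label{sec:W}

\subsection{Definition}

The functional of \cite{ABG} correlates each mode of the incident field with the same mode of $w$:
\[
\I_{\rm W}[U]=\sum_{\beta=P,S}\rho_0c_\beta\,\Rea\,A'\jj\OH^\beta U\cdot\jj\OH^\beta w .
\]
The normalizations in \cite{ABG} correspond to $\rho_0=1$; we keep $\rho_0$ in the weights. The overall sign is the one dictated by \eqref{TD}, and it is the sign for which the final formulas of \cite{ABG} hold. For a plane wave $U$ of mode $\alpha$, we simply have $\I_{\rm W}[U]=\rho_0c_\alpha\I_\alpha[U]$.

\subsection{Localization and resolution}

Call the inclusion \emph{$P$-visible} if $(\rho_1,\lambda_1+2\mu_1)\ne(\rho_0,\lambda_0+2\mu_0)$, and \emph{$S$-visible} if $(\rho_1,\mu_1)\ne(\rho_0,\mu_0)$.

\begin{thm}\label{thm:main}
Assume \eqref{matched}. For any $n\ge1$ and any directions, uniformly in $|z|\le L$,
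\begin{equation}\label{main}
\langle\I_{\rm W}\rangle_\alpha(z)=\frac{\tau\delta^ds_\alpha}{\omega}\Big[\Psi_{\alpha\alpha}(z-z_a)+O(|m|/R)+O_\Omega(\delta)\Big].
\end{equation}
If the inclusion is $\alpha$-visible, then $\Psi_{\alpha\alpha}(0)>0$ and, for all $h\in\R^d$,
\begin{equation}\label{peak}
\frac{c}{|m|}\min\{1,\K_\alpha^2|h|^2\}\ \le\ 1-\frac{\Psi_{\alpha\alpha}(h)}{\Psi_{\alpha\alpha}(0)}\ \le\ 2\min\{1,\K_\alpha^2|h|^2\}.
\end{equation}
Here $c>0$ depends only on $B$ and the material constants. Thus the leading term of the image has its unique global maximum at $z_a$, and the width of the peak is comparable to the wavelength $2\pi/\K_\alpha$.
\end{thm}

\begin{proof}
Formula \eqref{main} is Lemma~\ref{lem:cos} with $\beta=\alpha$. Write $\Lambda_{\alpha\alpha}=\omega^4\Lambda$; by \eqref{amp}, $\Lambda$ does not depend on $\omega$. With $k=\K_\alpha h$,
\[
\Psi_{\alpha\alpha}(0)-\Psi_{\alpha\alpha}(h)=\omega^4\iint\Lambda(\theta,\theta')\big[1-\cos((\theta-\theta')\cdot k)\big]\,d\nu(\theta)\,dm(\theta').
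\]
The bracket lies between $0$ and $2\min\{1,|k|^2\}$, which gives the upper bound.

We claim that $\Lambda(\theta,\cdot)\not\equiv0$ for every $\theta$. Let $E$ be the symmetric part of $\theta\otimes q$. The forward and backward amplitudes are
\[
t(\theta,q;\pm\theta,q)=\omega^2(\rho_0-\rho_1)|B|\pm\K_\alpha^2\,\MM E:E .
\]
If both vanish, then $\rho_1=\rho_0$ and, by \eqref{nondeg}, $[\CC]E:E=0$. But $[\CC]E:E$ is the contrast in $\lambda+2\mu$ when $\alpha=P$, and the contrast in $\mu$ when $\alpha=S$. This contradicts visibility and proves the claim. In particular, $0<\Psi_{\alpha\alpha}(0)\le\omega^4|m|\max\Lambda$.

Since $dm\ge d\theta'$, it remains to bound
\[
\psi(\theta,k)=\int\Lambda(\theta,\theta')\big[1-\cos((\theta-\theta')\cdot k)\big]\,d\theta'
\]
from below by a constant times $\min\{1,|k|^2\}$. The weight $\Lambda(\theta,\cdot)$ is positive on a spherical cap. For $k\ne0$, the function $\theta'\mapsto(\theta-\theta')\cdot k$ takes an interval of values on that cap. Hence $\psi(\theta,k)>0$, and the Hessian form $\int\Lambda\,((\theta-\theta')\cdot k)^2d\theta'$ of $\psi$ at the origin is positive definite. As $|k|\to\infty$, we have $\psi\to\int\Lambda\,d\theta'>0$ uniformly in $\theta$. This is because $\Lambda$ is a polynomial and all derivatives of $\int e^{i\theta'\cdot k}d\theta'$ tend to zero. Compactness of $\Sph$ now gives the lower bound.
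\end{proof}

\begin{rem}\rm
Visibility is necessary. Without it, $\rho_1=\rho_0$ and $[\CC]E=0$ for the matrices $E$ above, so $t\equiv0$. With it, the theorem also controls the actual image. Let $\eta$ bound the two error terms in \eqref{main}, and let $z_*$ maximize $\langle\I_{\rm W}\rangle_\alpha$ on $\{|z|\le L\}$. Then $\Psi_{\alpha\alpha}(0)-\Psi_{\alpha\alpha}(z_*-z_a)\le2\eta$. By the proof above, $|z_*-z_a|=O(\sqrt\eta)$ as $\eta\to0$.
\end{rem}

\begin{rem}\rm
By \eqref{Psi}, the coupling terms also satisfy $\Psi_{\alpha\beta}(h)\le\Psi_{\alpha\beta}(0)$. Under the hypotheses of Theorem~\ref{thm:main}, the leading term of the unweighted image $\langle\I_P+\I_S\rangle_\alpha$ therefore has its unique maximum at $z_a$ as well. Mode coupling changes the shape of the peak but not its position.
\end{rem}

\subsection{Explicit formulas}

Now let $\Omega=\{|x|<R\}$, and let the directions become uniformly distributed as $n\to\infty$. We write $\simeq$ for equality up to $\delta^d\big(O_R(\delta)+O(1/R)+o(1)\big)$, uniformly in $|z|\le L$, where $o(1)$ refers to $n\to\infty$. To this accuracy, both measures in \eqref{Psi} are uniform, and we take them to be so. The cosine is the real part of $e^{i\K_\alpha\theta\cdot h}e^{-i\K_\beta\theta'\cdot h}$, so the double integral factors. To compare with \cite{ABG}, note that
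\[
\frac1{s_\alpha}=4\mu_0\Big(\frac\pi{\K_\alpha}\Big)^{d-2}\Big(\frac{\K_S}{\K_\alpha}\Big)^2 .
\]

\subsubsection{Case I: Density contrast}

\begin{prop}\label{prop:I}
In Case I, with $C=\delta^d(\rho_0-\rho_1)(\rho_0-\rho_1')|B||B'|$,
\[
\langle\I_{\rm W}\rangle_\alpha(z)\simeq\frac{C\omega^3}{s_\alpha}\,\big|\Ima\Gamma_\alpha(z-z_a)\big|^2 .
\]
\end{prop}

\begin{proof}
Here $\MM=0$, so $\tau\delta^d\Lambda_{\alpha\beta}=C\omega^4\,\Pi_\alpha(\theta):\Pi_\beta(\theta')$. By \eqref{imag},
\[
\tau\delta^d\,\Psi_{\alpha\beta}=\frac{C\omega^4}{s_\alpha s_\beta}\,\Ima\Gamma_\alpha:\Ima\Gamma_\beta .
\]
Take $\beta=\alpha$ and apply \eqref{main}.
\end{proof}

\subsubsection{Case II: Elasticity contrast}

Regard $X_\alpha=\nabla^2\Ima\Gamma_\alpha$, with entries $(X_\alpha)_{ijkl}=\partial_i\partial_k\Ima(\Gamma_\alpha)_{jl}$, as an operator on matrices. The function $J_{\alpha,\beta}$ of \cite{ABG} is $\tr(\MM X_\alpha\MM X_\beta)$.

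\begin{prop}\label{prop:II}
In Case II,
\[
\langle\I_{\rm W}\rangle_\alpha(z)\simeq\frac{\delta^d}{\omega s_\alpha}\,J_{\alpha,\alpha}(z-z_a).
\]
\end{prop}

\begin{proof}
Put $P_\alpha(\theta)=\sum_q(\theta\otimes q)\otimes(\theta\otimes q)$. Since $\MM$ is symmetric,
\[
\Lambda_{\alpha\beta}=\K_\alpha^2\K_\beta^2\,\tr\big(\MM P_\alpha(\theta)\,\MM P_\beta(\theta')\big).
\]
Differentiating \eqref{imag} twice gives $X_\alpha(h)=s_\alpha\K_\alpha^2\int e^{i\K_\alpha\theta\cdot h}P_\alpha(\theta)\,d\theta$. Hence $J_{\alpha,\beta}=s_\alpha s_\beta\Psi_{\alpha\beta}$, and \eqref{main} applies with $\tau=1$.
\end{proof}

These are Propositions 4.1 and 4.2 of \cite{ABG}. By \eqref{peak}, for a visible inclusion of any shape, the right-hand sides have their unique maximum at $z_a$. Keeping both values of $\beta$ in the two proofs, and using Lemma~\ref{lem:cos}, gives the formulas for $\I_{\rm TD}$ in \cite[Propositions 3.3 and 3.4]{ABG}.

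If $B$ is a disk or a ball, isotropy gives $\MM E=aE+b(\tr E)I$ for symmetric $E$, with constants $a$ and $b$. The formulas of \cite[Propositions 4.3 and 4.4]{ABG} then amount to expanding a square.

\begin{prop}\label{prop:ball}
If $B$ is a disk or a ball, then
\begin{align*}
J_{P,P}&=a^2|\nabla^2\Ima\Gamma_P|^2+2ab\,|\Delta\Ima\Gamma_P|^2+b^2|\Delta\tr\Ima\Gamma_P|^2,\\
J_{S,S}&=\frac{a^2}{\mu_0^2}\Big[\frac{|\nabla^4\Ima G_S|^2}{\K_S^4}+\frac{d-6}4\,|\nabla^2\Ima G_S|^2+\frac{\K_S^4}4\,|\Ima G_S|^2\Big].
\end{align*}
\end{prop}

\begin{proof}
Let $\xi=\theta\cdot\theta'$. For pressure waves, $t=\K_P^2(a\xi^2+b)$. For shear waves,
\[
t=\tfrac a2\K_S^2\big(\xi\,q\cdot q'+(\theta\cdot q')(\theta'\cdot q)\big).
\]
Choose each polarization in, or normal to, a plane containing $\theta$ and $\theta'$. Up to sign, the last bracket is $2\xi^2-1$ for the in-plane pair, $\xi$ for the normal pair (present only if $d=3$), and $0$ for mixed pairs. Thus
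\[
\Lambda_{PP}=\K_P^4\big(a^2\xi^4+2ab\,\xi^2+b^2\big),\qquad
\Lambda_{SS}=a^2\K_S^4\Big(\xi^4+\frac{d-6}4\,\xi^2+\frac14\Big).
\]
Since $\xi^r$ is the inner product of $\theta^{\otimes r}$ and $(\theta')^{\otimes r}$,
\[
\iint\xi^r\cos\big(\K_\alpha(\theta-\theta')\cdot h\big)\,d\theta\,d\theta'=\K_\alpha^{-2r}\,|\nabla^r\varphi_\alpha(h)|^2 .
\]
Insert this into $J_{\alpha,\alpha}=s_\alpha^2\Psi_{\alpha\alpha}$. The stated formulas follow from $\Ima\Gamma_P=s_P\K_P^{-2}\nabla^2\varphi_P$, $\Delta\varphi_P=-\K_P^2\varphi_P$ and $\Ima G_S=-\mu_0s_S\varphi_S$.
\end{proof}

\begin{rem}\rm
Two statements in \cite{ABG} need adjustment.

(a) The explicit formulas are stated there for any distant boundary, but they depend on $dm=d\theta$. In Case I with pressure waves, \eqref{Psi} shows that the true height of the peak is $|m|$ times the one in Proposition~\ref{prop:I}. For a centered square of any size, $|m|=\frac4\pi\log(1+\sqrt2)>1$. The formula valid for general $\Omega$ is \eqref{main}.

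(b) Proposition 4.4 of \cite{ABG} gives a second expression for $J_{S,S}$, as a sum of squares, which does not equal the first. For $d=2$ and $h=0$, in units of $a^2s_S^2\K_S^4$, the first is $1/8$ and the second is $5/16$. The positivity needed for localization is supplied instead by $\Lambda_{SS}\ge0$.
\end{rem}

\section{Conclusion}\label{sec:concl}

For a matched trial inclusion, the leading term of the TD image is the cosine transform of a nonnegative measure, whose density is the squared scattering amplitude. The position of the maximum, its uniqueness and the width of the peak follow from this fact. The Green function formulas are its evaluation for a spherical boundary and uniform illumination. Without \eqref{matched}, the same computation holds with $\tau t^2$ replaced by the product $tt'$ of the true and trial amplitudes. The sign of this product is then the natural quantity to examine.

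\end{document}
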